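\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FOt}{\mathrm{FO}^2}
\newcommand{\FOM}{\mathrm{FO}^2_{\mathrm{MOD}}}
\newcommand{\CM}{\mathrm{C}^2_{\mathrm{MOD}}[\mathrm{REG},\tau_{com}]}
\newcommand{\child}{{\downarrow}}
\newcommand{\desc}{{\downarrow^{+}}}
\newcommand{\nav}{\child,\desc,{\rightarrow},{\rightarrow^{+}}}
\newcommand{\twoexp}{\textnormal{2-\textsc{ExpTime}}}
\newcommand{\expspace}{\textnormal{\textsc{ExpSpace}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\bg}{\mathrm{bg}}
\newcommand{\Bit}{\mathit{Bit}}
\newcommand{\Copy}{\mathit{Copy}}
\newcommand{\Odd}{\mathit{Odd}}

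\title{Modulo Counting on Trees with Arbitrary Binary Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that satisfiability of two-variable logic with modulo counting
quantifiers over finite trees stays in \twoexp{} when formulas may use any
number of uninterpreted binary relations. This answers a question of
Bednarczyk and Charatonik. The bound still holds if we add all navigational
relations given by tree automata and a restricted form of threshold counting.
Over words the resulting logic is \expspace-complete. The proof rewires a model
until an automaton can guess its uninterpreted relations. We also strengthen the
lower bound: the problem is \twoexp-hard already for guarded formulas over a
fixed alphabet whose only binary symbol is the descendant relation.
\end{abstract}

\section{Introduction}

\subparagraph*{Two-variable logics.}
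Satisfiability of two-variable first-order logic, $\FOt$, is
\textsc{NExpTime}-complete over words~\cite{EVW} and \expspace-complete over
finite trees~\cite{Benaim}. These results concern signatures in which every
binary symbol is navigational: it denotes, for instance, the child relation
$\child$, the next-sibling relation $\rightarrow$, or one of their transitive
closures. One may also admit a set $\tau_{com}$ of uninterpreted, or
\emph{common}, binary symbols, which model cross-references between arbitrary
nodes. Their effect depends on the available quantifiers. Over trees, $\FOt$
remains in \expspace{} after adding either common symbols or the threshold
quantifiers $\exists^{\geq k},\exists^{\leq k}$. With both, it is at least as
hard as emptiness of vector addition tree automata~\cite{BCK}. Even over words,
the combination is as hard as reachability in vector addition
systems~\cite{CW}, which is not primitive recursive~\cite{CO,Leroux}.

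\subparagraph*{Modulo counting quantifiers.}
The logic $\FOM$ extends $\FOt$ with quantifiers that test the remainder of the
number of witnesses. Without common symbols, it was shown \expspace-complete
over words by Lodaya and Sreejith~\cite{LS}, and \twoexp-complete over trees by
Bednarczyk and Charatonik~\cite{BC}. The latter paper proposes three variants
for further study: the extension with common symbols, the guarded fragment, and
the restriction to trees with exactly one unary symbol at each node.

Benedikt, Kostylev and Tan~\cite{BKT} later proved decidability of $\FOt$ with
ultimately periodic counting over arbitrary structures. Their logic has common
symbols but no built-in order or tree. Conversely, the results of Toru\'nczyk
and Zeume~\cite{TZ} on MSO-definable relations in trees, and of Bednarczyk,
Kojelis and Szyma\'nski~\cite{BKS} on two linear orders, cover common symbols
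but no counting. Kotek, Veith and Zuleger~\cite{KVZ} combine threshold counting
with MSO on a reduct of bounded treewidth; that reduct cannot contain the
descendant relation of arbitrarily deep trees. To our knowledge, decidability of
$\FOM[\nav,\tau_{com}]$ has remained open.

\subparagraph*{Our contribution.}
We show that $\FOM[\nav,\tau_{com}]$ is \twoexp-complete over finite trees. The
upper bound is proved for a larger logic. Its navigational relations are
arbitrary regular relations, supplied as nondeterministic automata in the input.
It also has threshold quantifiers, provided that they put no nonzero upper bound
on a count that involves common relations. We call such formulas \emph{tame}. By
the results quoted above, no elementary bound is possible without this proviso.
We obtain as well \expspace-completeness over words, and a \twoexp{} bound over
graphs of bounded clique-width.

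The pumping argument of~\cite{BC} does not apply here, since cutting out a part
of a tree changes the remainders at the nodes that refer to this part. We keep
the tree and change the common relations instead. Each pair of nodes has a
default way of being connected, and we arrange that the pairs deviating from the
default form a graph of exponential treewidth, laid out along the tree. It
follows that the labelled trees which can be expanded to a model form a regular
language.

For the lower bound we remove the child relation from the reduction
of~\cite{BC} and fix the alphabet, using guarded formulas only. The same
fragment without modulo quantifiers is \textsc{PSpace}-complete~\cite{CKM}.
Thus all three variants proposed in~\cite{BC} are \twoexp-complete.

\section{Preliminaries}

\subparagraph*{Trees and automata.}
Trees are finite, nonempty, ordered and unranked. The \emph{first} and
\emph{second successor} of a node are its leftmost child and its next sibling,
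if they exist. A \emph{link} joins a node to one of its successors, which is
called the \emph{lower end} of the link. The links form a binary tree on the set
$T$ of all nodes. We write $T_t$ for the set of nodes in the subtree of this
binary tree rooted at $t$.

A tree automaton over $\Sigma$ has a set of states $Q$, a state $s_\bot$,
transitions $\delta\subseteq Q\times Q\times\Sigma\times Q$, and accepting
states $F$. A run assigns to each node a state that $\delta$ permits for the
states of its two successors and its letter. A missing successor counts as
$s_\bot$. The run accepts if the root gets a state in $F$. The automaton is
deterministic if $\delta$ is a total function of its first three arguments. We
use the subset, product and projection constructions, the polynomial-time
emptiness test, and the fact that every MSO-definable property of labelled trees
is recognised by a deterministic automaton~\cite{TW}.

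An automaton over $\Sigma\times2^{\{x,y\}}$ \emph{defines} a binary relation in
each $\Sigma$-labelled tree. It consists of the pairs $(u,v)$ for which the tree
with $u$ marked $x$ and $v$ marked $y$ is accepted.

\subparagraph*{Syntax and semantics.}
A signature consists of unary symbols $\tau_0$, navigational binary symbols
$\tau_{nav}$, and common binary symbols $\tau_{com}$. Each navigational symbol
comes with a nondeterministic automaton over $2^{\tau_0}\times2^{\{x,y\}}$ that
defines its interpretation. Sets of letters in transitions may be given by
propositional formulas. The relations $\nav$ and the strict preorder
(document order) $\prec$ have automata of constant size. We assume that
${\prec}\in\tau_{nav}$. A structure is a $2^{\tau_0}$-labelled tree with an
arbitrary interpretation of $\tau_{com}$.

Formulas of $\CM$ use the variables $x,y$, equality, the connectives
$\neg,\wedge,\vee,\Leftrightarrow$, threshold quantifiers $\exists^{\geq k}$
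with $k\geq1$, and modulo quantifiers $\exists^{\bowtie k,l}$ with
${\bowtie}\in\{\leq,=,\geq\}$ and $0\le k<l$. As in~\cite{BC}, the last of these
says that the number $n$ of witnesses satisfies $(n\bmod l)\bowtie k$. We treat
$\exists$, $\forall$, $\exists^{\leq k}$, $\Rightarrow$ and exclusive or
$\oplus$ as abbreviations. Numbers are written in binary, and the size
$|\varphi|$ includes the signature and its automata. \emph{Exponential} means at
most $2^{p(|\varphi|)}$ for a fixed polynomial $p$.

The atoms $R(x,y)$ and $R(y,x)$ with $R\in\tau_{com}$ are called \emph{common}.
A formula $\psi$ is \emph{rigid} if all its common atoms lie in the scope of
quantifiers of $\psi$. An occurrence of a subformula is \emph{neutral} if it is
in the scope of a modulo quantifier or of $\Leftrightarrow$. Otherwise it is
\emph{positive} or \emph{negative}, according to whether it lies under an even
or an odd number of negations.

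\begin{definition}
A sentence is \emph{tame} if, for each occurrence of a subformula
$\exists^{\geq k}z\,\psi$ with $k\geq2$, the occurrence is positive or $\psi$ is
rigid.
\end{definition}

Ordinary and modulo quantifiers are not restricted. So every sentence of
$\FOM[\nav,\tau_{com}]$ is tame, as is every sentence without common symbols.

\subparagraph*{Normal form.}
We use a variant of Scott normal form. For $K\subseteq\N$, let $\exists^K$ say
that the number of witnesses belongs to $K$.

\begin{definition}
A sentence is in \emph{normal form} if it has the shape
\[
\forall x\forall y\,\chi(x,y)\ \wedge\ \bigwedge_{h=1}^m
\forall x\,\bigl(\gamma_h(x)\Rightarrow\exists^{K_h}y\,\psi_h(x,y)\bigr),
\]
where $\chi$ and the $\psi_h$ are quantifier-free, the $\gamma_h$ are unary
literals, and each $h$ is of one of three kinds:
\begin{itemize}
\item[(M)] $K_h$ is a set $\{n:(n\bmod l)\bowtie k\}$ or its complement;
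\item[(L)] $K_h=\{n:n\geq k\}$;
\item[(U)] $K_h=\{n:n<k\}$, and $\psi_h$ contains no common atom.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:nf}
From a tame sentence $\varphi$ one can compute in polynomial time a normal form
sentence $\varphi'$, with additional unary symbols, such that the models of
$\varphi$ are exactly the reducts of the models of $\varphi'$.
\end{lemma}

\begin{proof}
Take a fresh unary symbol $P_\eta$ for each occurrence $\eta$ of a quantified
subformula. Let $\psi^*$ arise from $\psi$ by replacing each maximal quantified
subformula $\eta$ by $P_\eta(x)$ if $\eta$ binds $y$, and by $P_\eta(y)$ if it
binds $x$. For $\eta=\mathsf{Q}y\,\psi$ consider the axioms
\[
\forall x\,(P_\eta(x)\Rightarrow\mathsf{Q}y\,\psi^*)
\qquad\text{and}\qquad
\forall x\,(\neg P_\eta(x)\Rightarrow\neg\mathsf{Q}y\,\psi^*).
\]
If $\eta$ binds $x$, swap the variables first. Let $\varphi'$ consist of
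$\forall x\forall y\,\varphi^*$, the first axiom for every positive or neutral
$\eta$, and the second for every negative or neutral $\eta$. When $\mathsf{Q}$
is $\exists^{\geq1}$, the second axiom is universal and goes into $\chi$. When
it is $\exists^{\geq k}$ with $k\geq2$, the second axiom, if present, is of kind
(U) by tameness. All other axioms are of kind (M) or (L).

A model of $\varphi$ becomes a model of $\varphi'$ when each $P_\eta$ is
interpreted by $\eta$. Conversely, in a model of $\varphi'$, induction on
subformulas shows that $\psi^*$ implies $\psi$ for positive occurrences, is
implied by $\psi$ for negative ones, and is equivalent to $\psi$ for neutral
ones. Hence $\varphi$ holds.
\end{proof}

For a normal form sentence, let $q$ be the product of the moduli $l$ in its
conjuncts of kind (M) and the thresholds $k$ in those of kinds (L) and (U). This
number is exponential. Identify two natural numbers if both are at least $q$ and
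they are congruent modulo $q$. The quotient is an additive monoid $\N_q$ with
$2q$ elements. The set $\{0\}$ and all the sets $K_h$ are unions of its classes.

\subparagraph*{Types and backgrounds.}
The \emph{label} of a node $v$ lists the unary symbols true at $v$ and the
symbols $R\in\tau_{com}$ with $R(v,v)$. From now on
$\Sigma=2^{\tau_0\cup\tau_{com}}$ is the set of labels. A \emph{$2$-type}
assigns truth values to all non-equality atoms in $x,y$, making exactly one of
$x\prec y$ and $y\prec x$ true. A \emph{background} is a $2$-type with the
common atoms left out. Let $\Pi$ be the set of backgrounds. Distinct nodes $u,v$
realise a $2$-type $\tp(u,v)$ and a background $\bg(u,v)$. The background
depends only on the $\Sigma$-labelled tree.

We fix a deterministic automaton $\mathcal D$ over $\Sigma\times2^{\{x,y\}}$,
with state set $S$, whose state at the root determines the labels of the marked
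nodes $u,v$, whether $u=v$, and the values of all navigational atoms at $(u,v)$.
In particular it determines $\bg(u,v)$ when $u\neq v$. To obtain $\mathcal D$,
record the marked letters, and run four determinised copies of the automaton of
each $G\in\tau_{nav}$, for $G(x,y)$, $G(y,x)$, $G(x,x)$ and $G(y,y)$. Both $|S|$
and $|\Pi|$ are exponential.

For $\pi\in\Pi$, let $C_\pi$ be the set of $2$-types that extend $\pi$ and
satisfy $\chi(x,y)\wedge\chi(y,x)$ under the assumption $x\neq y$. Then
$|C_\pi|\leq4^{|\tau_{com}|}$. If $\pi$ contains $x\prec y$, its \emph{default}
$d(\pi)$ is the lexicographically first element of $C_\pi$, or the first
extension of $\pi$ if $C_\pi=\emptyset$. The defaults of the remaining
backgrounds are obtained by swapping $x$ and $y$.

\begin{definition}
A pair of distinct nodes $u,v$ is \emph{exceptional} if
$\tp(u,v)\neq d(\bg(u,v))$.
\end{definition}

By the choice of defaults, this does not depend on the order of $u$ and $v$.

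\section{Complete bipartite graphs}

Our basic operation on models is a change of $2$-types between two sets of
nodes. We describe it first in terms of colourings. For disjoint sets $A,B$ and
$f\colon A\times B\to C$, let $\deg^f_c(w)$ be the number of pairs of colour $c$
that contain $w$. Prescribing degrees modulo a number is a known theme, from
factors modulo $k$~\cite{Thomassen} and from the biregular graphs
of~\cite{BKT}. We need a version with a polynomial bound and one prescribed
pair, which has a short direct proof.

\begin{lemma}[Recolouring]\label{lem:recolour}
Let $q\geq1$ and $|A|=|B|=N>10q|C|$, and let $a_0\in A$, $b_0\in B$, $c_0\in C$.
For every $f\colon A\times B\to C$ there is $f'\colon A\times B\to C$ with
$f'(a_0,b_0)=c_0$ such that, for all $w\in A\cup B$ and $c\in C$,
\[
\deg^{f'}_c(w)\equiv\deg^f_c(w)\pmod q
\qquad\text{and}\qquad \deg^{f'}_c(w)\geq q .
\]
\end{lemma}

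\begin{proof}
Write $A=\{a_i:i\in\Z_N\}$ and $B=\{b_i:i\in\Z_N\}$. The \emph{offset} of
$(a_i,b_j)$ is $(j-i)\bmod N$. The pairs of any one offset form a perfect
matching. Put $p=2q|C|$, so that $5p<N$, and split $\{1,\dots,p\}$ into sets
$I_{c,\varepsilon}$ of size $q$, for $c\in C$ and $\varepsilon\in\{0,1\}$. Give
colour $c$ to all pairs with offset in $I_{c,0}$. This secures the lower bound
on degrees.

For $c\neq c_0$, $s\in I_{c,\varepsilon}$ and $i\in\Z_N$, call the path
\[
a_i,\quad b_{i+p+s},\quad a_{i-2p-s+\varepsilon},\quad b_{i+\varepsilon}
\]
a \emph{$c$-switch} between $a_i$ and $b_{i+\varepsilon}$. Its three pairs have
offsets $p+s$, $3p+2s-\varepsilon$ and $2p+s$, which lie in $(p,2p]$, $(3p,5p]$
and $(2p,3p]$, respectively. So the offset of a pair determines $s$ and the
place of the pair in the path, and then the pair determines $i$. Hence no two
switches share a pair. Give colour $c_0$ to every uncoloured pair outside the
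switches. This includes $(a_0,b_0)$, whose offset is $0$.

A $c$-switch is \emph{off} if its middle pair has colour $c$ and its outer pairs
have colour $c_0$. It is \emph{on} if these colours are exchanged. Turning it on
raises the $c$-degree of both its ends by one, and changes no other degree in a
colour different from $c_0$.

Start with all switches off and treat each $c\neq c_0$ as follows. Any two
consecutive vertices of the sequence $b_0,a_0,b_1,a_1,\dots,b_{N-1},a_{N-1}$
have $q$ $c$-switches between them. Go through the sequence from left to right.
At each vertex $w$ but the last, turn on as many switches to the next vertex as
are needed to make the $c$-degree of $w$ congruent to $\deg^f_c(w)$. The last
vertex is then correct too, because in every colouring the $c$-degrees have the
same sum over $A$ as over $B$. Finally, the $c_0$-degrees are correct because
the degrees at each vertex add up to $N$.
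\end{proof}

\section{Finite trees}

Our main result follows from Theorems~\ref{th:upper} and~\ref{th:lower}, proved
in the two parts of this section.

\begin{theorem}\label{th:main}
Satisfiability of tame $\CM$ sentences over finite trees is \twoexp-complete. So
is satisfiability of $\FOM[\nav,\tau_{com}]$.
\end{theorem}

\subsection{Upper bound}

Fix a normal form sentence $\varphi$ and put
\[
N=10q\cdot4^{|\tau_{com}|}+1,\qquad W=6N|S||\Pi|+1 .
\]
Both numbers are exponential. We first simplify the models of $\varphi$, and
then build an automaton that guesses a simplified model.

\subsubsection{Sparse model property}

Redirecting witnesses to a few selected elements is a standard technique for
$\FOt$; see~\cite{GKV,BCK}. Lemma~\ref{lem:recolour} lets us do this while
preserving the remainders at both ends of every pair. Call a pair $(A,B)$ of
disjoint sets of nodes \emph{homogeneous} if $\bg$ is constant on $A\times B$.
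An element of a set is \emph{early} in it if fewer than $N-1$ elements of the
set precede it in $\prec$.

\begin{lemma}\label{lem:early}
For every model of $\varphi$ there is a model on the same $\Sigma$-labelled tree
with the following property. If $(A,B)$ is homogeneous and $(u,v)\in A\times B$
is exceptional, then $u$ is early in $A$ or $v$ is early in $B$.
\end{lemma}

\begin{proof}
Identify the nodes with $1,\dots,n$ in the order $\prec$, and give $\{u,v\}$ the
weight $n^{2(u+v)}$. Among the models of $\varphi$ on the given labelled tree,
choose one whose exceptional pairs have the least total weight.

Suppose that $A,B,u,v$ violate the claim. By passing to subsets we may assume
that $|A|=|B|=N$, $u=\max A$ and $v=\max B$. Let $\pi=\bg(u,v)$. Then $\tp$ maps
$A\times B$ to $C_\pi$. Apply Lemma~\ref{lem:recolour} to this colouring, with
$(a_0,b_0)=(u,v)$ and $c_0=d(\pi)$, and reinterpret the common symbols between
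$A$ and $B$ according to the new colouring.

We check that $\varphi$ still holds. The conjunct $\forall x\forall y\,\chi$
holds because the new $2$-types belong to $C_\pi$. The guards $\gamma_h$ and the
conjuncts of kind (U) do not see the change. For the other conjuncts, only nodes
of $A\cup B$ are affected. Let $w\in A$; the case $w\in B$ is symmetric. The
$\psi_h$-witnesses of $w$ outside $B$ stay the same. The number of those in $B$
is the sum of the $c$-degrees of $w$ over the colours $c\in C_\pi$ that satisfy
$\psi_h$. This sum is preserved modulo $q$, which settles kind (M). For kind
(L), either no colour satisfies $\psi_h$ and nothing changes, or $w$ now has at
least $q\geq k$ witnesses.

The pair $\{u,v\}$ is no longer exceptional. Fewer than $n^2$ other pairs have
changed, and each has weight at most $n^{2(u+v)-2}$. So the total weight has
decreased, a contradiction.
\end{proof}

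We next turn this property into a decomposition. The passage from small vertex
covers of cuts to intersecting subtrees follows the idea that relates maximum
matching width to treewidth; see~\cite{JST}.

\begin{theorem}[Sparse model theorem]\label{th:sparse}
For every model of $\varphi$ there are a model on the same $\Sigma$-labelled
tree, a map $\rho\colon T\to\{1,\dots,W\}$, and for each node $v$ a set
$Z_v\ni v$ of nodes connected by links, such that for all distinct $u,v$:
\begin{itemize}
\item[(a)] if $u,v$ is an exceptional pair, then $Z_u\cap Z_v\neq\emptyset$;
\item[(b)] if $\rho(u)=\rho(v)$, then $Z_u\cap Z_v=\emptyset$.
\end{itemize}
\end{theorem}

\begin{proof}
Take the model from Lemma~\ref{lem:early}. Paths and depths in this proof refer
to the binary tree of links. A link with lower end $t$ has two \emph{sides},
$T_t$ and $T\setminus T_t$. Nodes $u,u'\in T_t$ are \emph{twins at $t$} if
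$\mathcal D$ reaches the same state at $t$ when the only mark in $T_t$ is $x$ on
$u$ as when it is $x$ on $u'$. In that case
\begin{equation}\label{eq:twins}
\bg(u,v)=\bg(u',v)\quad\text{for all }v\notin T_t .
\end{equation}
The \emph{blocks} of the side $T_t$ are the classes of twins at $t$. The blocks
of the side $T\setminus T_t$ are the sets $\{v\notin T_t:\bg(u,v)=\pi\}$, for
$u\in T_t$ and $\pi\in\Pi$. By~\eqref{eq:twins}, each side has at most
$|S||\Pi|$ blocks. A node is a \emph{hub} of a link if it is early in some block
of one of its sides. So a link has at most $2N|S||\Pi|$ hubs.

\smallskip\noindent\emph{Claim 1. If a link separates an exceptional pair, then
one of the two nodes is a hub of this link.}

Let the pair be $u\in T_t$, $v\notin T_t$. The twin class of $u$ and the block
$\{w\notin T_t:\bg(u,w)=\bg(u,v)\}$ form a homogeneous pair by~\eqref{eq:twins}.
Lemma~\ref{lem:early} gives the claim.

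\smallskip\noindent\emph{Claim 2. If $v$ is a hub of a link $e'$, then it is a
hub of every link $e$ on the path from $v$ to $e'$.}

Let $t,t'$ be the lower ends of $e,e'$, and let $U,U'$ be their sides containing
$v$. Then $U\subseteq U'$. Let $v$ be early in a block $B'$ of $U'$. It suffices
to find a block $B$ of $U$ with $v\in B\subseteq B'$. There are three cases.
\begin{itemize}
\item $U=T_t$ and $U'=T_{t'}$. Twins at $t$ are twins at $t'$, so take the twin
class of $v$ at $t$.
\item $U=T_t$ and $U'=T\setminus T_{t'}$. The block $B'$ is specified by the
background with some $u\in T_{t'}$, and $u\notin T_t$. By~\eqref{eq:twins}, the
twin class of $v$ at $t$ again works.
\item $U=T\setminus T_t$. Then $U'$ contains the root, so $U'=T\setminus T_{t'}$
and $T_{t'}\subseteq T_t$. Hence $B'\cap U$ is a block of $U$.
\end{itemize}

Let $Z_v$ consist of $v$ and both ends of every link of which $v$ is a hub. By
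Claim~2 it is connected. For (a), follow the path from $u$ to $v$ as long as $u$
is a hub of the next link, and let $t\in Z_u$ be the node where this stops.
Either $t=v$, or $v$ is a hub of the next link by Claim~1. In both cases
$t\in Z_v$.

A node is an end of at most three links, so it belongs to $Z_v$ for at most $W$
nodes $v$. Process the nodes $v$ by nondecreasing depth of the top node of
$Z_v$. If $u$ was processed earlier and $Z_u$ meets $Z_v$, then $Z_u$ contains
the top node of $Z_v$. There are at most $W-1$ such $u$, so $\rho(v)$ can be
chosen different from all their values. This gives (b).
\end{proof}

\subsubsection{Algorithm}

The algorithm builds a tree automaton and tests it for emptiness. Its main
component counts the witnesses of all nodes at once. The states of this
component adapt the full types of~\cite{BC} to an arbitrary regular relation. We
write $[P]$ for $1$ if $P$ holds and for $0$ otherwise.

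\begin{lemma}\label{lem:count}
Let a deterministic automaton $\mathcal A=(Q,s_\bot,\delta,F)$ over
$\Gamma\times2^{\{x,y\}}$ define a relation $E$, and let $g\colon\Gamma\to\N_q$.
There is an automaton with $1+|Q|\,2^{|Q|}(2q)^{2|Q|}$ states that accepts a
$\Gamma$-labelled tree if and only if, for every node $u$ with letter $a$, the
number $|\{v:(u,v)\in E\}|$ has class $g(a)$. Given $\delta$ and $g$ as oracles,
its transitions can be tested in time polynomial in $|Q|$, $q$ and the length of
a letter.
\end{lemma}

\begin{proof}
To \emph{resume from $s$ at $t$} means to assign the state $s$ to $t$ and to
evaluate $\mathcal A$ on $T\setminus T_t$. The \emph{full type} of $t$ has four
components, with all counts taken in $\N_q$:
\begin{itemize}
\item the state $s_t$ reached at $t$ when nothing is marked;
\item for each $s\in Q$, the number $c_t(s)$ of nodes $v\in T_t$ such that
marking only $v$, with $y$, yields $s$ at $t$;
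\item the set $F_t$ of states $s$ such that resuming from $s$ at $t$, with
nothing marked, accepts;
\item for each $s\in Q$, the number $o_t(s)$ of nodes $v\notin T_t$ such that
resuming from $s$ at $t$, with $v$ marked $y$, accepts.
\end{itemize}
Let $t$ have letter $a$, with marked versions $a^x,a^y,a^{xy}$, and use the
indices $1,2$ for its successors. For a missing successor put $s_i=s_\bot$ and
$c_i=0$. Distinguishing the possible positions of $v$, we get
\begin{align*}
s_t&=\delta(s_1,s_2,a),\\
c_t(s)&=[\delta(s_1,s_2,a^y)=s]+\sum_{r:\,\delta(r,s_2,a)=s}c_1(r)
 +\sum_{r:\,\delta(s_1,r,a)=s}c_2(r).
\end{align*}
If the first successor exists, then
\begin{align*}
F_1&=\{s:\delta(s,s_2,a)\in F_t\},\\
o_1(s)&=o_t(\delta(s,s_2,a))+[\delta(s,s_2,a^y)\in F_t]
 +\sum_{r:\,\delta(s,r,a)\in F_t}c_2(r),
\end{align*}
and symmetrically for the second successor. At the root, $F_t=F$ and $o_t=0$.
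These equations have just one solution, since they determine $s_t,c_t$ bottom-up
and then $F_t,o_t$ top-down. The class of $|\{v:(t,v)\in E\}|$ is
\[
o_t(\delta(s_1,s_2,a^x))+[\delta(s_1,s_2,a^{xy})\in F_t]
+\sum_{r:\,\delta(r,s_2,a^x)\in F_t}c_1(r)
+\sum_{r:\,\delta(s_1,r,a^x)\in F_t}c_2(r).
\]
The required automaton has the full types as states, and one more state for
missing successors. Its transitions check the displayed equations and compare
the last expression with $g(a)$. It accepts if the root conditions hold.
\end{proof}

A \emph{code} is a $\Sigma$-labelled tree together with a map
$\rho\colon T\to\{1,\dots,W\}$, sets of nodes $L_i$ and $X_{R,i,j}$, and maps
$g_{i,j,h}\colon T\to\N_q$, where $1\leq i,j\leq W$, $R\in\tau_{com}$ and
$0\leq h\leq m$. We view it as a tree over an alphabet $\Gamma$ whose letters
have exponential length. Let $Y_v$ be the set of nodes reachable from $v$ along
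links, in either direction, whose lower ends are in $L_{\rho(v)}$. The code
\emph{describes} the following structure on its $\Sigma$-labelled tree. For
$u\neq v$, the atom $R(u,v)$ differs from its value in $d(\bg(u,v))$ if and only
if
\begin{equation}\label{eq:decode}
Y_u\cap Y_v\cap X_{R,\rho(u),\rho(v)}\neq\emptyset .
\end{equation}

To treat all conjuncts alike, put $\psi_0=\neg\chi$, $K_0=\{0\}$ and
$\gamma_0=\top$. Let $E_{i,j,h}$ be the set of pairs $(u,v)$, possibly with
$u=v$, such that $\rho(u)=i$, $\rho(v)=j$ and $\psi_h(u,v)$ holds in the
described structure. The code is \emph{correct} if for every node $u$:
\begin{itemize}
\item[(C1)] $g_{i,j,h}(u)$ is the class of $|\{v:(u,v)\in E_{i,j,h}\}|$, for all
$i,j,h$;
\item[(C2)] the class $\sum_j g_{\rho(u),j,h}(u)$ is contained in $K_h$ whenever
$\gamma_h(u)$ holds.
\end{itemize}

\begin{lemma}\label{lem:code}
A $\Sigma$-labelled tree carries a model of $\varphi$ if and only if it carries
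a correct code.
\end{lemma}

\begin{proof}
Under (C1), the sum in (C2) is the class of the number of $\psi_h$-witnesses of
$u$. So under (C1), condition (C2) holds for all $u$ exactly when the described
structure satisfies $\varphi$. This proves the ``if'' part.

Conversely, take the model, the map $\rho$ and the sets $Z_v$ from
Theorem~\ref{th:sparse}. Let $L_i$ consist of the lower ends of the links that
lie inside a single $Z_v$ with $\rho(v)=i$. By connectedness and (b), $Y_v=Z_v$
for all $v$. Let $X_{R,i,j}$ be the union of the sets $Z_u\cap Z_v$ over all
$u\neq v$ such that $\rho(u)=i$, $\rho(v)=j$ and $R(u,v)$ differs from the
default. For each such pair, \eqref{eq:decode} holds by (a). It holds for no
other pair, because by (b) a node of $Z_u\cap Z_v$ determines $u$ and $v$ once
$\rho(u)$ and $\rho(v)$ are given. So we have described the chosen model, and it
remains to define the maps $g_{i,j,h}$ by (C1).
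\end{proof}

\begin{lemma}\label{lem:aut}
The correct codes are recognised by an automaton whose states have exponential
length, and whose transitions and accepting states can be tested in exponential
time.
\end{lemma}

\begin{proof}
Consider the following property of nodes $x,y$ and sets $L,L',X$: some node of
$X$ is reachable from $x$ along links with lower ends in $L$, and from $y$ along
links with lower ends in $L'$. It is expressed by one MSO formula, independent
of $\varphi$, so it has a deterministic automaton of constant size.

Fix $i,j,h$. For each $R\in\tau_{com}$ take two copies of this automaton,
reading $(L,L',X)$ as $(L_i,L_j,X_{R,i,j})$ and as $(L_i,L_j,X_{R,j,i})$. Form
the product of all these copies with $\mathcal D$ and with a constant-size
automaton testing $\rho(x)=i$ and $\rho(y)=j$. When this test succeeds, the
state at the root determines the value of every atom at the marked pair, and
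hence the value of $\psi_h$. Thus $E_{i,j,h}$ is defined by a deterministic
automaton with $|S|\cdot2^{O(|\tau_{com}|+1)}$ states.

By Lemma~\ref{lem:count}, condition (C1) for this triple is checked by an
automaton with states of exponential length. There are $W^2(m+1)$ triples, so
the states of the product of these automata still have exponential length.
Condition (C2) concerns single letters.
\end{proof}

\begin{theorem}\label{th:upper}
From a tame sentence one can compute, in doubly exponential time, an automaton
accepting exactly the $2^{\tau_0}$-labelled trees that can be expanded to its
models. Hence satisfiability of tame sentences over finite trees is in \twoexp.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:nf} and list all transitions of the automaton from
Lemma~\ref{lem:aut}. Project its letters to the original unary symbols. By
Lemmas~\ref{lem:nf} and~\ref{lem:code} the result accepts the stated trees. Its
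emptiness is decided in time polynomial in its size.
\end{proof}

\subsection{Lower bound}

Call a sentence of $\FOM[\desc]$ \emph{guarded} if it is a conjunction of
sentences $\forall x\,\psi(x)$ in which, up to swapping the variables, each
quantified subformula of $\psi$ has the form
$\mathsf{Q}y\,(y\desc x\wedge\psi')$ or $\mathsf{Q}y\,(x\desc y\wedge\psi')$. A
tree is \emph{singular} if exactly one unary symbol holds at each node.
Singularity is expressible by a guarded sentence, so Theorem~\ref{th:upper}
also applies to singular trees.

\begin{theorem}\label{th:lower}
Satisfiability of guarded $\FOM[\desc]$ sentences is \twoexp-hard in each of the
following settings:
\begin{itemize}
\item[(a)] over singular trees, with a fixed set of unary symbols;
\item[(b)] over all finite trees, with $2$ as the only modulus.
\end{itemize}
\end{theorem}

\subsubsection{Alternating Turing machines}

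Alternating exponential space equals \twoexp~\cite{CKS}. So we may fix a
one-tape alternating machine $M$ for a \twoexp-complete language that, on input
$w$, stays within the cells $1,\dots,2^n-2$, where $n$ is polynomial in $|w|$.
The \emph{kind} of a state is existential, universal, accepting or rejecting.
Configurations of the first two kinds have exactly two successors, numbered $0$
and $1$, and the others have none.

A configuration is a word of length $2^n$ over a fixed alphabet $\Delta$, with
a border symbol $\#$ at both ends and the state attached to the scanned symbol.
There are maps $f_0,f_1\colon\Delta^3\to\Delta$ such that $f_b$ computes each
inner symbol of successor $b$ from the old symbol at that position and its two
neighbours. We set $f_b(\cdot,\#,\cdot)=\#$.

\subsubsection{Navigation by parity}

In setting (a), the unary symbols will be the elements of a fixed finite product
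of sets. We call their components \emph{attributes}. Any condition on the
attributes of a node is then a disjunction of unary atoms.

The \emph{depth} of a node is now its number of proper ancestors, and its
\emph{column} is its depth modulo $2^n$. For $i<n$, bit $i$ of the depth is
defined by
\[
\Bit_i(x)\ :=\ \exists^{\geq2^i,\,2^{i+1}}y\ (y\desc x).
\]
The first part of the next lemma generalises the parity argument that~\cite{BC}
uses for vertical adjacency of tiles. The second part lets us demand children
without the child relation.

\begin{lemma}\label{lem:parity}
The following are expressible by guarded sentences of size polynomial in $n$.
\begin{itemize}
\item $\Copy_h(\alpha,\beta)$, where $h\leq n$ and $\alpha,\beta$ are attributes
with values in a set with a distinguished element $\bot$: at each node, $\beta$
equals the value of $\alpha$ at the ancestor $2^h$ levels above, or $\bot$ if
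there is no such ancestor.
\item $\Odd(\lambda,\mu)$, where $\lambda,\mu$ are conditions on attributes: a
node satisfies $\lambda$ if and only if an odd number of its children satisfy
$\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
All sums are modulo $2$. For $\Copy_h$, take the conjunction over $a\neq\bot$ of
\[
\forall x\Bigl(\beta(x){=}a\Leftrightarrow\exists^{=1,2}y\,\bigl(y\desc x\wedge
\bigwedge_{i<h}(\Bit_i(x)\Leftrightarrow\Bit_i(y))\wedge
(\alpha(y){=}a\oplus\beta(y){=}a)\bigr)\Bigr).
\]
Let $v_0,v_1,\dots$ be the nodes of a branch whose depths lie in one class
modulo $2^h$, from the top down. Put $\alpha_j=[\alpha(v_j)=a]$ and
$\beta_j=[\beta(v_j)=a]$. The sentence says that
$\beta_k=\sum_{j<k}(\alpha_j+\beta_j)$ for all $k$. Taking differences of
consecutive equations shows that this is equivalent to $\beta_0=0$ and
$\beta_{k+1}=\alpha_k$ for all $k$.

For $\Odd$, take
\[
\forall x\Bigl(\lambda(x)\Leftrightarrow
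\exists^{=1,2}y\,\bigl(x\desc y\wedge(\lambda(y)\oplus\mu(y))\bigr)\Bigr).
\]
Let $\sigma(v)$ be the parity tested at $v$. It is the sum of
$\sigma(u)+[\lambda(u)]+[\mu(u)]$ over the children $u$ of $v$. If
$\sigma(u)=[\lambda(u)]$ for all these children, it is the sum of the
$[\mu(u)]$. Both directions now follow by induction from the leaves.
\end{proof}

\subsubsection{From machines to guarded formulas}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
We begin with (a). A node has the following attributes: a triple
$\bar z=(z^-,z,z^+)\in\Delta^3$, holding a symbol and its neighbours; a triple
$\bar p\in\Delta^3$, taken from the previous configuration; non-rejecting kinds
$\kappa,\kappa'$; a move $b\in\{0,1\}$; and a set $e\subseteq\{0,1\}$ of moves
requested from the children. Let $\varphi_w$ be the conjunction of the
following statements.
\begin{enumerate}
\item $\Copy_0(z,z^-)$ and $\Copy_0(z^+,z)$, with $\bot=\#$. Also
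$\Copy_0(\kappa,\kappa')$ and $\Copy_n(\bar z,\bar p)$, with any choice of
$\bot$.
\item $\Odd(i\in e,\ b=i)$ for $i=0,1$.
\item Outside column $0$ we have $\kappa=\kappa'$. If $z$ carries a state, then
this state has kind $\kappa$.
\item Outside column $2^n-1$ we have $e=\{b\}$. In column $2^n-1$ the size of
$e$ is $1$, $2$ or $0$ when $\kappa$ is existential, universal or accepting,
respectively.
\item If a node has no proper ancestor in column $2^n-1$, then $z$ is the symbol
in its column of the initial configuration on $w$. At all other nodes,
$z=f_b(\bar p)$.
\end{enumerate}
The initial configuration is blank outside $O(|w|+1)$ columns, and each column
is described by $n$ bits. So $\varphi_w$ is guarded and computable in polynomial
time.

Suppose that $M$ accepts $w$. In a finite accepting computation tree, replace
each configuration by a path of $2^n$ nodes that spells it in the attribute $z$.
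On this path let $\kappa$ be the kind of the configuration, and let $b$ be the
move that produced it, or $0$ for the initial configuration. Let $e$ be the set
of values of $b$ at the children. Put $z^+=\#$ in the last column, and fill in
the other attributes as item~1 dictates. This is a model of $\varphi_w$.

Conversely, take a finite singular model. A \emph{row} is a downward path of
$2^n$ nodes that starts in column $0$ and has constant $b$. By items~2 and~4,
every node in column $0$ starts a row. By item~5, a row starting at the root
spells the initial configuration. We show that every reachable configuration
spelt by a row $r$ leads to acceptance, by induction on the height of the last
node $v$ of $r$.

By item~3 the configuration has kind $\kappa(v)$, so it is not rejecting. If it
is accepting, we are done. Otherwise let $i\in e(v)$. By item~2, some child of
$v$ has $b=i$; let $r'$ be a row starting there. By item~1, the attribute
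$\bar p$ in column $j$ of $r'$ equals $\bar z$ in column $j$ of $r$. For an
inner column this triple lists the symbols of $r$ at positions $j-1,j,j+1$. For
a border column its middle entry is $\#$. By item~5, $r'$ therefore spells
successor $i$, which leads to acceptance by induction. Item~4 provides one such
$i$ in the existential case and both in the universal case. Hence $M$ accepts
$w$.

For (b), add the statement that exactly one of the symbols above holds at each
node. Replace the formulas $\Bit_i$ by fresh unary symbols, with the axioms
\[
\forall x\Bigl(\Bit_i(x)\Leftrightarrow
\exists^{=1,2}y\,\bigl(y\desc x\wedge\bigwedge_{j<i}\Bit_j(y)\bigr)\Bigr).
\]
By induction on $i$, a node of depth $k$ has $\lfloor k/2^i\rfloor$ witnesses
here. So the new symbols have the intended meaning, and the rest of the proof is
unchanged.
\end{proof}

\section{Finite words and graphs}

The upper bound transfers to two other classes of structures. We regard a word
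as a tree in which every node has at most one child.

\begin{corollary}
Satisfiability of tame sentences over finite words is \expspace-complete. So is
satisfiability of $\FOM[\leq,\mathit{succ},\tau_{com}]$.
\end{corollary}

\begin{proof}
Hardness holds without common symbols~\cite{LS}. For membership, pass to normal
form and guess a code together with an accepting run of the automaton from
Lemma~\ref{lem:aut}, one position at a time, from the leaf to the root. Only two
states and one letter are stored. The claim follows from Lemma~\ref{lem:code}
and Savitch's theorem.
\end{proof}

A graph has \emph{clique-width} at most $k$ if it is the value of a term built
from single vertices with colours in $\{1,\dots,k\}$ by three operations:
disjoint union, changing colour $i$ to $j$, and joining all vertices of colour
$i$ to all vertices of another colour $j$.

\begin{corollary}
Given $k$ in unary and a tame sentence over unary symbols, common symbols and a
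further binary symbol $G$, one can decide in \twoexp{} whether the sentence has
a finite model in which $G$ is the edge relation of a graph of clique-width at
most $k$.
\end{corollary}

\begin{proof}
Represent terms as trees, using $O(k^2)$ fresh unary symbols. The vertices of
the graph are the leaves. An automaton with $O(k^2)$ states defines $G$, by
tracking the colours of the two marked leaves and whether they have been joined.
A second automaton of polynomial size, used as another navigational symbol,
checks that the tree is a term. Relativise all quantifiers of the sentence to
leaves, which preserves tameness, and apply Theorem~\ref{th:upper}.
\end{proof}

\section{Conclusions and future work}

Over finite trees, two-variable logic with modulo counting has the same
complexity from its guarded fragment with the descendant relation alone up to
its tame extension with regular navigation and arbitrary binary relations.
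Moreover, by Theorem~\ref{th:upper}, existential quantification over binary
relations in front of a tame sentence defines only regular tree languages.

Regularity fails without tameness, since $\exists^{\leq1}$ can force a common
relation to be a bijection between two sets of nodes. Our method therefore does
not decide the unrestricted logic. The recent work on reachability in branching
vector addition systems~\cite{BLS} may offer a way to do so. Infinite trees also
require a new idea, because the minimisation in Lemma~\ref{lem:early} uses
finiteness.

\end{document}
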